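\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bd}{\partial\Omega}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\title[A short proof for a problem of Calder\'on type]{A short proof of
uniqueness and reconstruction for a problem of Calder\'on type with partial data}
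\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Behrndt and Rohleder proved that the Dirichlet-to-Neumann map of a symmetric
elliptic expression on a bounded Lipschitz domain, given on an open piece of the
boundary for sufficiently many values of the spectral parameter, determines the
Dirichlet operator up to unitary equivalence. They also represented this
operator through the residues of the map. We derive both theorems, under the
original hypotheses, from two observations: (i) the residue of the
Dirichlet-to-Neumann form at the trace of a test function is the squared norm of
an explicit element of the eigenspace, and (ii) by unique continuation these
elements fill the eigenspace.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain. Consider on
$\Omega$ the formally symmetric elliptic expression
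\begin{equation}\label{expression}
 \cL=-\sum_{j,k=1}^n\partial_j a_{jk}\partial_k
 +\sum_{j=1}^n\bigl(a_j\partial_j-\partial_j\overline{a_j}\bigr)+a
\end{equation}
and its selfadjoint \emph{Dirichlet operator} in $L^2(\Omega)$,
\begin{equation*}
 Au=\cL u,\qquad \dom A=\bigl\{u\in H^1_0(\Omega):\cL u\in L^2(\Omega)\bigr\}.
\end{equation*}
For $\lambda$ in the resolvent set $\rho(A)$, the \emph{Dirichlet-to-Neumann map}
\begin{equation*}
 M(\lambda):H^{1/2}(\bd)\to H^{-1/2}(\bd),\qquad
 u_\lambda|_{\bd}\mapsto\partial_\cL u_\lambda|_{\bd},
\end{equation*}
sends the trace of a solution $u_\lambda\in H^1(\Omega)$ of $\cL u=\lambda u$ to
its conormal derivative. The purpose of this note is to give a short proof of
the two main theorems of Behrndt and Rohleder \cite{BR12}, which describe what
the values of $M$ on an open set $\omega\subset\bd$ reveal about $A$.

The question is a relative of Calder\'on's problem \cite{C80}, in which a
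conductivity is to be found from $M(0)$; see \cite{SU87} for data on the whole
boundary, \cite{KSU07} for partial data, and \cite{LU89} for the anisotropic
case. When $\lambda$ varies it is closer to the inverse boundary spectral
problem treated in \cite{BK92,KKL01}. In contrast to these works, the results of
\cite{BR12} concern the operator rather than its coefficients. Their hypotheses
are as follows.

\begin{assumption}\label{A1}
The functions $a_{jk},a_j:\overline\Omega\to\C$ are Lipschitz, the matrix
$(a_{jk})$ is Hermitian, and $a\in L^\infty(\Omega)$ is real. There is $C>0$ with
\begin{equation*}
 \sum_{j,k=1}^n a_{jk}(x)\xi_j\xi_k\geq C|\xi|^2,
 \qquad x\in\overline\Omega,\ \xi\in\R^n.
\end{equation*}
\end{assumption}

\begin{assumption}\label{A2}
The set $\Omega\subset\R^n$, $n\geq2$, is bounded, open and connected with
Lipschitz boundary, and $\omega\neq\emptyset$ is relatively open in $\bd$.
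\end{assumption}

We write $(\cdot,\cdot)$ both for the inner product of $L^2(\Omega)$ and for the
sesquilinear pairing of $H^{-1/2}(\bd)$ with $H^{1/2}(\bd)$; each is linear in
the first entry. We also put
\begin{equation*}
 H^{1/2}_\omega(\bd)=\bigl\{\phi\in H^{1/2}(\bd):\supp\phi\subset\omega\bigr\}.
\end{equation*}
The uniqueness result is \cite[Theorem~1.3]{BR12}.

\begin{theorem}\label{uniqueness}
Suppose that Assumption~\ref{A2} holds and that $\cL_1,\cL_2$ are expressions
\eqref{expression} obeying Assumption~\ref{A1}, with Dirichlet operators
$A_1,A_2$ and Dirichlet-to-Neumann maps $M_1,M_2$. Let
$\cD\subset\rho(A_1)\cap\rho(A_2)$ accumulate at a point of
$\rho(A_1)\cap\rho(A_2)$. If
\begin{equation*}
 (M_1(\lambda)\phi,\psi)=(M_2(\lambda)\phi,\psi),\qquad
 \lambda\in\cD,\quad \phi,\psi\in H^{1/2}_\omega(\bd),
\end{equation*}
then $A_2=UA_1U^*$ for a unitary operator $U$ in $L^2(\Omega)$.
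\end{theorem}

For $h\in H^{-1/2}(\bd)$ let $h|_\omega$ be the functional
$\psi\mapsto(h,\overline\psi)$ on $H^{1/2}_\omega(\bd)$. The function $M$ is
meromorphic, as we shall see, and its local residue at $\mu$ is given by
\begin{equation*}
 (\Res^\omega_\mu M)\phi=\bigl((\Res_\mu M)\phi\bigr)\big|_\omega,
 \qquad\phi\in H^{1/2}_\omega(\bd).
\end{equation*}
The reconstruction result is \cite[Theorem~1.4]{BR12}.

\begin{theorem}\label{reconstruction}
Under Assumptions~\ref{A1} and~\ref{A2}, the poles of $M$ are exactly the
distinct eigenvalues $\lambda_1,\lambda_2,\dots$ of $A$. The map
$\tau_k:u\mapsto\partial_\cL u|_\omega$, defined on $\ker(A-\lambda_k)$, is a
bijection onto $\ran\Res^\omega_{\lambda_k}M$, so that
\begin{equation*}
 \ker(A-\lambda_k)=\ran\bigl(\tau_k^{-1}\circ\Res^\omega_{\lambda_k}M\bigr).
\end{equation*}
Consequently $\ker(A-\lambda_k)$ has an orthonormal basis of the form
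\begin{equation*}
 e_i^{(k)}=\tau_k^{-1}\bigl(\Res^\omega_{\lambda_k}M\bigr)\phi_i^{(k)},
 \qquad \phi_i^{(k)}\in H^{1/2}_\omega(\bd),\quad 1\leq i\leq n(k),
\end{equation*}
and
\begin{equation}\label{expansion}
 Au=\sum_{k=1}^\infty\lambda_k\sum_{i=1}^{n(k)}
 \bigl(u,e_i^{(k)}\bigr)e_i^{(k)},\qquad u\in\dom A.
\end{equation}
\end{theorem}

We know of three earlier proofs of Theorem~\ref{uniqueness}. The original one
rests on the density in $L^2(\Omega)$ of the span of the solutions $u_\lambda$
whose traces are supported in $\omega$. This is \cite[Lemma~2.6]{BR12}, which is
obtained from unique continuation and the extension theory of symmetric
operators. Ouhabaz \cite{O18} instead compares the eigenvalues of two families of
Robin operators, using strict monotonicity in the Robin parameter, and reaches
the Dirichlet operators in a limit. In \cite{BR20} the density statement is
proved again, by means of an operator on a larger domain, Stone's formula, and
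unique continuation in $n+1$ variables. The last two papers also treat
situations not considered here, such as other boundary conditions and, in
\cite{BR20}, unbounded domains.

The proof below needs no density statement and no realization of $\cL$ other
than $A$. It works in one finite-dimensional eigenspace at a time. If $E_\mu$ is
the orthogonal projection onto $\ker(A-\mu)$ and $f\in C_0^\infty(\R^n)$, then
one integration by parts gives
\begin{equation*}
 \Res_{\lambda=\mu}\bigl(M(\lambda)f|_{\bd},f|_{\bd}\bigr)
 =\|E_\mu(\cL-\mu)f\|^2.
\end{equation*}
Now let $f$ run through the test functions whose supports meet $\bd$ only in
$\omega$. If $u\in\ker(A-\mu)$ is orthogonal to all $E_\mu(\cL-\mu)f$, then its
extension by zero is, by definition, a weak solution across $\omega$, and so
$u=0$. Hence the vectors $E_\mu(\cL-\mu)f$ fill the eigenspace and the data give
their norms, which is all that Theorem~\ref{uniqueness} requires.

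The individual tools are known, and our contribution is this direct route.
Reading spectral data from the poles and residues of $M$ is a classical idea;
see \cite{NSU88,KKL01,KKLM04}, and \cite{Y26} for a recent comparison of spectra
through poles and unique continuation. Closest to our computation is the work of
Morioka and Shoji \cite{MS17}, \cite[Section~4]{MS19}. In a smooth setting with
data on the whole boundary, they write solutions in terms of an extension of the
boundary values and the Dirichlet resolvent, and show that the rank of a residue
equals the multiplicity. The same representation of solutions appears in
\cite[Lemma~3.1]{BR20}. For partial data the equality of rank and multiplicity
is \cite[Corollary~2.8]{BR12}, where it is deduced from the density lemma. The
extension of an eigenfunction by zero across $\omega$ is taken from the proof of
\cite[Proposition~2.5]{BR12}.

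Section~\ref{proofs} contains the proofs, which do not rely on any of the
results just discussed. The textbook facts that we use are stated in the
appendix. The only deep one is the classical interior unique continuation
theorem, which is also quoted in \cite{BR12,BR20}.

\section{Proofs of Theorem~\ref{uniqueness} and Theorem~\ref{reconstruction}}
\label{proofs}

Assumptions~\ref{A1} and~\ref{A2} are in force throughout. We begin with
notation and standard properties of the Dirichlet problem. Put
$H^1_\cL=\{f\in H^1(\Omega):\cL f\in L^2(\Omega)\}$. As the coefficients
$a_{jk},a_j$ are Lipschitz, this space contains the restriction to $\Omega$ of
every $f\in C_0^\infty(\R^n)$; we denote the restriction by $f$ again. For
$\lambda\in\C$ and $u,v\in H^1(\Omega)$ let
\begin{equation*}
 \Phi_\lambda(u,v)=\int_\Omega\Bigl(\sum_{j,k}a_{jk}\,\partial_ku\,
 \overline{\partial_jv}+\sum_j\bigl(a_j\,\partial_ju\,\overline v
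 +\overline{a_j}\,u\,\overline{\partial_jv}\bigr)
 +(a-\lambda)u\overline v\Bigr)dx.
\end{equation*}
If $u\in H^1(\Omega)$ solves $\cL u=\lambda u$, its conormal derivative is
defined by
\begin{equation}\label{conormal}
 \bigl(\partial_\cL u|_{\bd},g|_{\bd}\bigr)=\Phi_\lambda(u,g),
 \qquad g\in H^1(\Omega).
\end{equation}
Since $\Phi_0$ is Hermitian, the definition of the distribution $\cL g$ gives
\begin{equation}\label{parts}
 \Phi_\lambda(w,g)=\bigl(w,(\cL-\overline\lambda)g\bigr),
 \qquad w\in H^1_0(\Omega),\ g\in H^1_\cL.
\end{equation}

The matrix $(\Imag a_{jk})$ is antisymmetric, so the product rule yields
\begin{equation}\label{realform}
 \cL u=-\sum_{j,k}\partial_j(b_{jk}\partial_ku)+\sum_kb_k\partial_ku+bu,
\end{equation}
first for smooth $u$ and then, by approximation, for $u\in H^1_{\rm loc}$. Here
$b_{jk}=\Real a_{jk}$, and the functions
$b_k=a_k-\overline{a_k}-i\sum_j\partial_j\Imag a_{jk}$ and
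$b=a-\sum_j\partial_j\overline{a_j}$ are bounded. The real symmetric matrix
$(b_{jk})$ is bounded below by $C$. It follows that $\Phi_{\lambda_0}$ is
coercive on $H^1_0(\Omega)$ for a sufficiently negative number $\lambda_0$,
which we fix. Thus $A$ is selfadjoint with compact resolvent; see the appendix.

\begin{definition}
For $\mu\in\R$ let $E_\mu$ be the orthogonal projection in $L^2(\Omega)$ onto
the possibly trivial space $\ker(A-\mu)$, and set
\begin{equation*}
 T_\mu f=E_\mu(\cL-\mu)f,\qquad f\in H^1_\cL.
\end{equation*}
Moreover, let $\cF=\{f\in C_0^\infty(\R^n):\supp f\cap\bd\subset\omega\}$.
\end{definition}

The linear space $\cF$ does not depend on $\cL$, and the traces of its elements
lie in $H^{1/2}_\omega(\bd)$. By \eqref{parts},
\begin{equation}\label{dual}
 \Phi_\mu(u,g)=(u,T_\mu g),\qquad u\in\ker(A-\mu),\ g\in H^1_\cL.
\end{equation}

The first of our two steps expresses the residues of $M$ through $T_\mu$.

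\begin{lemma}\label{residue}
For $f,g\in H^1_\cL$ the function
$\lambda\mapsto(M(\lambda)f|_{\bd},g|_{\bd})$ is holomorphic on $\rho(A)$, and
for every $\mu\in\R$
\begin{equation}\label{limit}
 \lim_{\lambda\to\mu}\,(\lambda-\mu)\bigl(M(\lambda)f|_{\bd},g|_{\bd}\bigr)
 =(T_\mu f,T_\mu g).
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\in\rho(A)$ the function
\begin{equation}\label{solution}
 u_\lambda=f-(A-\lambda)^{-1}(\cL-\lambda)f
\end{equation}
solves $\cL u=\lambda u$ and has the same trace as $f$. It is the only such
function in $H^1(\Omega)$ because $\ker(A-\lambda)=\{0\}$. By \eqref{conormal}
and \eqref{parts},
\begin{equation}\label{formula}
 \bigl(M(\lambda)f|_{\bd},g|_{\bd}\bigr)
 =\Phi_\lambda(f,g)
 -\bigl((A-\lambda)^{-1}(\cL-\lambda)f,(\cL-\overline\lambda)g\bigr).
\end{equation}
The right-hand side is holomorphic in $\lambda$. Since
$(\mu-\lambda)(A-\lambda)^{-1}\to E_\mu$ as $\lambda\to\mu$, the limit in
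\eqref{limit} equals $(E_\mu(\cL-\mu)f,(\cL-\mu)g)=(T_\mu f,T_\mu g)$.
\end{proof}

The second step shows that test functions produce all eigenfunctions.

\begin{proposition}\label{onto}
For every $\mu\in\R$ one has $T_\mu\cF=\ker(A-\mu)$.
\end{proposition}

\begin{proof}
As $\ker(A-\mu)$ is finite-dimensional, it suffices to show that any
$u\in\ker(A-\mu)$ orthogonal to $T_\mu\cF$ is zero. By \eqref{dual} such a
function satisfies
\begin{equation}\label{weak}
 \Phi_\mu(u,f)=0,\qquad f\in\cF.
\end{equation}
Extend $a_{jk}$ and $a_j$ to Lipschitz functions on $\R^n$, keeping $(a_{jk})$
Hermitian, and extend $a$ by zero. Take an open ball $B$ centered at a point of
$\omega$, so small that $B\cap\bd\subset\omega$ and $(\Real a_{jk})\geq C/2$ on
$B$. Then $G=\Omega\cup B$ is open and connected, and
$C_0^\infty(G)\subset\cF$.

Since $u\in H^1_0(\Omega)$, its extension by zero $\widetilde u$ lies in
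$H^1(G)$, and $\nabla\widetilde u$ is the extension by zero of $\nabla u$. Hence
\eqref{weak} says that $(\cL-\mu)\widetilde u=0$ weakly in $G$. Moreover,
$\widetilde u$ vanishes on the open set $B\setminus\overline\Omega$, which is
nonempty because $\Omega$ is a Lipschitz domain. The extended expression has the
form \eqref{realform} on $G$, so unique continuation (Theorem~A in the appendix)
gives $\widetilde u=0$.
\end{proof}

The uniqueness theorem follows at once.

\begin{proof}[{\bf Proof of Theorem~\ref{uniqueness}}]
Let $T_{\mu,1}$ and $T_{\mu,2}$ be the maps belonging to $\cL_1$ and $\cL_2$,
and let $f\in\cF$. The two holomorphic functions
$\lambda\mapsto(M_j(\lambda)f|_{\bd},f|_{\bd})$, $j=1,2$, agree on $\cD$. They
therefore agree on $\rho(A_1)\cap\rho(A_2)$, which is connected since its
complement is closed and discrete. Lemma~\ref{residue} now gives
\begin{equation*}
 \|T_{\mu,1}f\|=\|T_{\mu,2}f\|,\qquad f\in\cF,\ \mu\in\R.
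\end{equation*}
Thus $T_{\mu,1}f\mapsto T_{\mu,2}f$ is a well-defined linear isometry. By
Proposition~\ref{onto} it maps $\ker(A_1-\mu)$ onto $\ker(A_2-\mu)$. As
$L^2(\Omega)$ is the orthogonal sum of the eigenspaces of either operator, these
isometries add up to a unitary operator $U$ with $A_2=UA_1U^*$.
\end{proof}

For the reconstruction theorem it remains to identify $T_{\lambda_k}f$ with
$\tau_k^{-1}(\Res^\omega_{\lambda_k}M)f|_{\bd}$.

\begin{proof}[{\bf Proof of Theorem~\ref{reconstruction}}]
Let $F:H^{1/2}(\bd)\to H^1(\Omega)$ be the bounded operator with
$(F\phi)|_{\bd}=\phi$ and $\cL F\phi=\lambda_0F\phi$; see the appendix. In
particular, every element of $H^{1/2}(\bd)$ is the trace of a function in
$H^1_\cL$. Formula \eqref{formula} gives
\begin{equation*}
 (M(\lambda)\phi,\psi)=\Phi_\lambda(F\phi,F\psi)
 -(\lambda-\lambda_0)^2\bigl((A-\lambda)^{-1}F\phi,F\psi\bigr).
\end{equation*}
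Hence $M$ is holomorphic in operator norm on $\rho(A)$ and has at most simple
poles at the eigenvalues of $A$.

Let $\mu=\lambda_k$ and $f,g\in H^1_\cL$. Applying \eqref{limit}, \eqref{dual}
and \eqref{conormal} in turn, we find
\begin{equation}\label{chain}
 \bigl((\Res_\mu M)f|_{\bd},g|_{\bd}\bigr)=(T_\mu f,T_\mu g)
 =\bigl(\partial_\cL(T_\mu f)|_{\bd},g|_{\bd}\bigr).
\end{equation}
Therefore
\begin{equation*}
 (\Res^\omega_\mu M)f|_{\bd}=\tau_kT_\mu f\qquad
 \text{for all } f\in H^1_\cL \text{ with } f|_{\bd}\in H^{1/2}_\omega(\bd),
\end{equation*}
and Proposition~\ref{onto} shows that $\ran\Res^\omega_\mu M=\ran\tau_k$. To see
that $\tau_k$ is injective, let $\tau_ku=0$ and write $u=T_\mu f$ with
$f\in\cF$. Then \eqref{chain} with $g=f$ gives $\|u\|^2=0$. So $\tau_k$ is a
bijection onto $\ran\Res^\omega_\mu M$. In particular this range is nonzero, and
$\lambda_k$ is a pole.

Finally, take any orthonormal basis $(e_i^{(k)})_i$ of $\ker(A-\lambda_k)$ and
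write $e_i^{(k)}=T_{\lambda_k}f_i^{(k)}$ with $f_i^{(k)}\in\cF$. The traces
$\phi_i^{(k)}=f_i^{(k)}|_{\bd}$ have the required property, and
\eqref{expansion} is the spectral expansion of $A$.
\end{proof}

\begin{remark}
Although the density lemma \cite[Lemma~2.6]{BR12} was not needed, it follows
from Proposition~\ref{onto}. Indeed, the solution \eqref{solution} is
meromorphic in $\lambda$, with residue $T_\mu f$ at $\mu$. Suppose that
$h\in L^2(\Omega)$ is orthogonal to $u_\lambda$ for all $f\in\cF$ and all
$\lambda$ in a subset of $\rho(A)$ that accumulates in $\rho(A)$. By the
identity theorem $h$ is orthogonal to each $T_\mu\cF$, hence to each eigenspace,
and so $h=0$.

Moreover, \eqref{solution} gives $E_\mu u_\lambda=(\lambda-\mu)^{-1}T_\mu f$.
Thus $U$ maps the solution of $\cL_1u=\lambda u$ with trace $f|_{\bd}$,
$f\in\cF$, to the solution of $\cL_2u=\lambda u$ with the same trace. It is
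therefore the unitary operator constructed in \cite{BR12}.
\end{remark}

\section*{Appendix}

We state here the standard results that were used above.

\subsection*{Sobolev spaces, forms and resolvents}
On a bounded Lipschitz domain the trace map $H^1(\Omega)\to H^{1/2}(\bd)$ is
bounded, has kernel $H^1_0(\Omega)$, and has a bounded right inverse $Z$. The
embedding $H^1_0(\Omega)\subset L^2(\Omega)$ is compact. For these facts see
\cite[Chapter~3]{M00}. A real Lipschitz function on a subset of $\R^n$ has a
Lipschitz extension to $\R^n$ \cite{McS34}; complex functions are extended
through their real and imaginary parts.

Suppose that the bounded Hermitian form $\Phi_{\lambda_0}$ is coercive on
$H^1_0(\Omega)$, that is, $\Phi_{\lambda_0}(u,u)\geq c\|u\|_{H^1}^2$ on this
space for some $c>0$. By the Lax--Milgram lemma there is, for each
$\phi\in H^{1/2}(\bd)$, a unique $w\in H^1_0(\Omega)$ with
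$\Phi_{\lambda_0}(w,v)=\Phi_{\lambda_0}(Z\phi,v)$ for all $v\in H^1_0(\Omega)$,
and $w$ depends linearly and continuously on $\phi$. Then $F\phi=Z\phi-w$
defines the operator used in the proof of Theorem~\ref{reconstruction}.

The same lemma shows that $A-\lambda_0$ has a bounded inverse from $L^2(\Omega)$
into $H^1_0(\Omega)$. As an operator in $L^2(\Omega)$ this inverse is symmetric
and compact. Hence $A$ is selfadjoint, its spectrum consists of real eigenvalues
of finite multiplicity without finite accumulation point, and $L^2(\Omega)$ is
the orthogonal sum of the eigenspaces. The resolvent is holomorphic on
$\rho(A)$, and for each $\mu\in\R$ the difference
$(A-\lambda)^{-1}-(\mu-\lambda)^{-1}E_\mu$ extends holomorphically to
$\lambda=\mu$; see \cite[Chapters~III and~V]{K76}.

\subsection*{Unique continuation}
We use the classical interior theorem in the following form.

\begin{thmA}
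Let $G\subset\R^n$ be open and connected, let $(b_{jk})$ be a real symmetric,
uniformly positive definite matrix of Lipschitz functions on $G$, and let
$b_k,b\in L^\infty(G)$ be complex-valued. If $v\in H^1(G)$ is a weak solution of
\begin{equation*}
 -\sum_{j,k}\partial_j(b_{jk}\partial_kv)+\sum_kb_k\partial_kv+bv=0
\end{equation*}
and vanishes on a nonempty open subset of $G$, then $v=0$ in $G$.
\end{thmA}

The theorem is usually formulated for functions $v\in H^2_{\rm loc}(G)$ with
\begin{equation*}
 \Bigl|\sum_{j,k}b_{jk}\partial_j\partial_kv\Bigr|\leq K\bigl(|v|+|\nabla v|\bigr)
 \quad\text{almost everywhere}
\end{equation*}
for some constant $K$; see \cite{AKS62}, \cite[Section~17.2]{H85}, or the survey
\cite{W93}. A weak solution is such a function. Interior regularity
\cite[Theorem~8.8]{GT83}, applied to $\Real v$ and $\Imag v$ with the lower
order terms as right-hand side, gives $v\in H^2_{\rm loc}(G)$, and the product
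rule then gives the inequality.

\end{document}
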